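\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\IN{\mathbb{N}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\AA{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\In{\subseteq}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\Id{\mathrm{Id}}
\def\EC{\mathrm{EC}}
\def\CE{\mathrm{CE}}
\def\Lim{\mathrm{lim}}
\def\LN{\mathrm{lim}_{\IN}}
\def\LNj{\mathrm{lim}'_{\IN}}
\def\Const{\mathrm{Const}}
\def\Sum{\mathrm{Sum}}
\def\lw{\leq_{W}}
\def\ew{\equiv_{W}}
\def\ls{\leq_{sW}}
\def\es{\equiv_{sW}}

\begin{document}

\title[Translations between representations of measurable sets]{Degrees of the translations between representations of measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

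\begin{abstract}
Weihrauch and Tavana studied four representations of the measurable sets of a computable measure space. They bounded the translations between three of them by the degree of the limit operator and gave one measure for which the bound is attained. We determine the strong Weihrauch degrees of all non-trivial translations between the four representations, for every computable measure. The earlier bound is attained if and only if the measure algebra is infinite. The translations into the fourth representation, the Cauchy representation, divide the measures into five types, which are defined without reference to computability. For one type a new family of degrees appears, given by summation under a left-computable majorant. We also characterize the representation by lower bounds through computability of countable union.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

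What can be computed from a measurable set depends on the information contained in its name. Several kinds of names have been proposed, for example in \cite{WD05,WD06,WT14,Col20}. In the representation approach to computable analysis \cite{Wei00} they are compared by asking for translations of names. Where no computable translation exists, the Weihrauch degree of the translation problem \cite{BG11,BGP21} tells how much information is missing.

Weihrauch and Tavana \cite{WT14} associate four representations with a computable measure $\mu$. Names of a set $A$ under $\zeta_+$, $\zeta_-$ and $\zeta$ approximate the numbers $\mu(R\cap A)$, for $R$ in a generating ring, from below, from above and from both sides. The fourth one, $\xi$, is equivalent to the Cauchy representation of the sets of finite measure. By \cite[Theorem~4.8]{WT14} the translations between the first three are reducible to the operator $\EC$, which turns enumerations into characteristic functions. For one particular measure on $\IN$ the four non-trivial ones are shown to be equivalent to $\EC$. The theorem does not give the degrees for other measures, and it does not treat the translations into $\xi$. We know of no later work that does. In this article we determine all these degrees for all computable measures. The result is collected in Theorem~\ref{main}.

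In Section~\ref{sec2} we list the problems which serve as benchmarks. In Section~\ref{sec3} we divide the $\sigma$-finite measures into five types, according to the total measure and to the measure which remains when the large atoms are removed.

In Section~\ref{sec4} we prove that the translations of \cite[Theorem~4.8]{WT14} are strongly equivalent to $\EC$ whenever the measure algebra is infinite. No oracle and no effectivity assumption on the atoms is needed. We also find the degrees for the finite algebras.

In Section~\ref{sec5} we classify the translations into $\xi$ for four of the five types. Here $\EC$ is no longer an upper bound. For Lebesgue measure on $\IR$, for instance, the translation from $\zeta_-$ to $\xi$ is equivalent to the jump of $\EC$.

In Section~\ref{sec6} we treat the remaining type. The translation from $\zeta$ to $\xi$ is then described by the problem of summing series under a fixed left-computable majorant, and every non-zero majorant occurs. We show that this parameter cannot be replaced by a fixed oracle.

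In Section~\ref{sec7} we show that $\zeta_+$ is the only representation of all measurable sets between $\xi$ and $\zeta_+$ for which countable union is computable. In Section~\ref{sec8} we tabulate the degrees and discuss related work.

\section{Representations and degrees of non-computability}\label{sec2}

We use the terminology of \cite{Wei00}, with names in Baire space $\IN^\IN$. A realization of a function $f$ between represented sets maps every name of an argument $x$ to a name of $f(x)$. For representations $\gamma$ and $\delta$, the \emph{translation} from $\gamma$ to $\delta$ is the identity on the intersection of their ranges, with $\gamma$-names as input and $\delta$-names as output. We write $\gamma\leq\delta$ if the range of $\gamma$ is contained in that of $\delta$ and the translation is computable, and $\gamma\equiv\delta$ if this holds in both directions. The usual representations $\rho_<$, $\rho_>$ and $\rho$ of $\IR$ by rational lower bounds, upper bounds and both are denoted here by $\rho_+$, $\rho_-$ and $\rho_0$. The default is $\rho_0$, and ``left-computable'' means $\rho_+$-computable.

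We write $f\lw g$ if there are computable $G,H$ such that $p\mapsto H(p,F(G(p)))$ realizes $f$ whenever $F$ realizes $g$. If $H$ does not need its first argument, we write $f\ls g$. The induced equivalences are $\ew$ and $\es$. The product $f\times g$ solves one instance of $f$ and one of $g$. It is monotone for both reducibilities. The \emph{jump} $f'$ is the function $f$ with weaker input, namely a sequence in $\IN^\IN$ converging to a name of the argument \cite{BGM12}.

For subsets of $\IN$ let $\gamma_+(p):=\{n\mid n+1\in\mathrm{range}(p)\}$ and $\gamma_-(p):=\IN\setminus\gamma_+(p)$, and let $\gamma_0$ be the representation by characteristic functions.

\begin{defi}\label{dbench}\
\begin{enumerate}
\item $\EC$ is the translation from $\gamma_+$ to $\gamma_0$, and $\CE$ is the translation from $\gamma_+$ to $\gamma_-$. Their restrictions to the subsets of $\{0,\dots,n-1\}$ are $\EC_n$ and $\CE_n$.
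\item $\Id$ is the identity on $\IN^\IN$, and $\Id_n$ is the identity on the subsets of $\{0,\dots,n-1\}$ represented by $\gamma_0$.
\item $\Lim$ maps a convergent sequence in $\IN^\IN$ to its limit, and $\LN$ does the same for an eventually constant sequence in $\IN$.
\item For $z\in\IR$, $\Const_z:\IN^\IN\to\IR$ is the constant function with value $z$.
\end{enumerate}
\end{defi}

Thus $\EC_n$ is the $n$-fold product of the omniscience principle LPO. The problem $\LN$ is strongly equivalent to closed choice on $\IN$ \cite[Section~3]{BGM12}. The first three items of the next lemma are standard \cite{Wei92,BG11,BGM12}. The fourth holds because $\EC$ turns an enumeration of the left cut of $z$ into a decision procedure for it.

\begin{lem}\label{lknown}\
\begin{enumerate}
\item $\CE\es\EC\es\Lim\es\Id'\es\EC\times\EC$.
\item $f\lw g$ iff $f\ls\Id\times g$.
\item $f\ls g$ implies $f'\ls g'$, and $(f\times g)'\es f'\times g'$.
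\item If $z$ is left-computable, then $\Const_z'\es\Const_z\ls\EC$.
\end{enumerate}
\end{lem}

\section{Five types of measures}\label{sec3}

Let $\mu$ be a $\sigma$-finite measure on a $\sigma$-algebra $\AA$ in $\Omega$. We identify sets which differ by a null set, so that equations and inclusions between measurable sets are meant in the measure algebra $[\AA]$. The sets of finite measure form a metric space $[\AA^f]$ under $d(A,B):=\mu(A\,\Delta\,B)$.

An \emph{atom} is a non-null set which is not the union of two disjoint non-null sets. Distinct atoms are disjoint. By $\sigma$-finiteness they have finite measure, and there are at most countably many of them. For $\eps>0$ let
\[ S_\eps:=\Omega\setminus\bigcup\{A\mid A\text{ is an atom and }\mu(A)\geq\eps\}. \]
These sets shrink as $\eps$ decreases. The following lemma is a form of the decomposition lemma of Saks \cite[IV.9.7]{DS58}. A proof is given in the appendix.

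\begin{lem}\label{lsaks}\
\begin{enumerate}
\item If $\mu(A)<\eps$, then $A\In S_\eps$.
\item Every $A\In S_\eps$ of finite measure is a finite disjoint union of sets of measure less than $\eps$.
\end{enumerate}
\end{lem}

\begin{defi}\label{dtype}
The measure $\mu$ is of
\begin{itemize}
\item[] type I, if $\mu(\Omega)<\infty$ and $\mu(S_\eps)=0$ for some $\eps$;
\item[] type II, if $\mu(\Omega)<\infty$ and $\mu(S_\eps)>0$ for all $\eps$;
\item[] type III, if $\mu(\Omega)=\infty$ and $\mu(S_\eps)=0$ for some $\eps$;
\item[] type IV, if $\mu(\Omega)=\infty$ and $0<\mu(S_\eps)<\infty$ for all sufficiently small $\eps$;
\item[] type V, if $\mu(S_\eps)=\infty$ for all $\eps$.
\end{itemize}
\end{defi}

Every measure has exactly one type. Type I means that $\Omega$ is a finite union of atoms, that is, $[\AA]$ is finite. By Lemma~\ref{lsaks}, the types II, IV and V are those with sets of arbitrarily small positive measure.

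\begin{exa}
Lebesgue measure on $[0,1]$ is of type II, and so is the measure on $\IN$ with weights $3^{-i}$ used in \cite[Theorem~4.8]{WT14}. Counting measure on $\IN$ is of type III. The disjoint sum of a measure of type II and one of type III is of type IV. Lebesgue measure on $\IR$ and the measure on $\IN$ with weights $1/(i+1)$ are of type V.
\end{exa}

\section{Translations between the basic representations}\label{sec4}

We recall the setting of \cite{WT14}. A \emph{computable $\sigma$-algebra} $(\Omega,\AA,\RR,\alpha)$ consists of a countable ring $\RR$ of sets with union $\Omega$, the $\sigma$-algebra $\AA$ generated by it, and a notation $\alpha$ of $\RR$ with decidable domain for which union and difference are computable. A measure on $\AA$ is \emph{computable} if $\mu(R)$ is finite and can be computed from an $\alpha$-name of $R\in\RR$. From now on $\mu$ is such a measure, and ring elements are always given by $\alpha$-names.

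\begin{defi}[\cite{WT14}]\label{drep}
Let $r$ range over $\IQ$ and $R$ over $\RR$.
\begin{enumerate}
\item A $\zeta_+$-name of $A\in[\AA]$ enumerates the pairs $(r,R)$ with $r<\mu(R\cap A)$.
\item A $\zeta_-$-name of $A\in[\AA]$ enumerates the pairs $(r,R)$ with $r>\mu(R\cap A)$.
\item A $\zeta$-name of $A\in[\AA]$ provides both enumerations.
\item A $\xi$-name of $A\in[\AA^f]$ consists of a $\zeta$-name of $A$ and a $\rho_0$-name of $\mu(A)$.
\end{enumerate}
\end{defi}

Put $\zeta_0:=\zeta$ and $\zeta_c:=\xi$, and let $\id_{ab}$ be the translation from $\zeta_a$ to $\zeta_b$. Since $\xi\leq\zeta\leq\zeta_+,\zeta_-$, five of the twelve translations are always computable. The remaining seven are
\[ \id_{+-},\ \id_{-+},\ \id_{+0},\ \id_{-0}\ \text{ on }[\AA]\qquad\text{and}\qquad \id_{0c},\ \id_{+c},\ \id_{-c}\ \text{ on }[\AA^f]. \]

A \emph{majorising partition} is a computable sequence $(F_i)_i$ of pairwise disjoint ring elements such that from $R\in\RR$ one can compute some $k$ with $R\In\bigcup_{i<k}F_i$. We use the following results of \cite{WT14} (Theorems~3.5 and~5.3, Lemma~4.5, Lemma~6.2 and Theorem~4.8(1) there).

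\begin{lem}\label{lWT}\
\begin{enumerate}
\item $\RR$ is dense in $([\AA^f],d)$, and $\xi$ is equivalent to the representation whose names of $A$ are the sequences of ring elements $R_k$ with $d(R_k,A)\leq2^{-k}$.
\item Complementation is $(\zeta_+,\zeta_-)$-, $(\zeta_-,\zeta_+)$- and $(\zeta,\zeta)$-computable.
\item A majorising partition exists.
\item $\id_{+-}\ls\id_{+0}\ls\EC$ and $\id_{-+}\ls\id_{-0}\ls\EC$.
\end{enumerate}
\end{lem}

A $\zeta_+$-name of $A$ also yields all rational lower bounds of $\mu(A)=\sup_R\mu(R\cap A)$. In particular, $\mu(\Omega)$ is left-computable if it is finite.

\begin{lem}\label{lops}
Let $a\in\{+,-,0\}$.
\begin{enumerate}
\item Union, intersection and difference are $(\xi,\xi,\xi)$-computable.
\item $(A,B)\mapsto\mu(A\cap B)$ is $(\zeta_a,\xi,\rho_a)$-computable.
\item $(A,B)\mapsto A\setminus B$ is $(\zeta_a,\xi,\zeta_a)$-computable, and the union of two disjoint sets is $(\zeta_a,\zeta_a,\zeta_a)$-computable.
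\end{enumerate}
\end{lem}

\begin{proof}
The operations in (1) are computable on $\RR$ and $1$-Lipschitz in each argument. Item (2) follows from $|\mu(A\cap B)-\mu(A\cap R)|\leq d(B,R)$. For (3) use (1), (2), the equation $\mu(R\cap(A\setminus B))=\mu(A\cap(R\setminus B))$ and additivity.
\end{proof}

The lower bound in \cite{WT14} stores the $n$th bit of a set of numbers in the $n$th atom of a particular space. In general there may be no atoms, or we may be unable to find them. We use the following substitute, whose members need not belong to the ring.

\begin{defi}\label{dcode}
A \emph{coding sequence} is a $\xi$-computable sequence $(B_n)_n$ of pairwise disjoint non-null sets such that from $R\in\RR$ and $k\in\IN$ one can compute some $N$ with $\sum_{n\geq N}\mu(R\cap B_n)\leq2^{-k}$. For $X\In\IN$ let $B(X):=\bigcup_{n\in X}B_n$.
\end{defi}

\begin{lem}\label{lcode}
Let $(B_n)_n$ be a coding sequence.
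\begin{enumerate}
\item For $a\in\{+,-,0\}$ the map $X\mapsto B(X)$ is $(\gamma_a,\zeta_a)$-computable, and its inverse is $(\zeta_a,\gamma_a)$-computable on its range.
\item From $k$ and a $\xi$-name of $B(X)$ one can compute, as a finite list, a set $Y$ with
\[ \{n\in X\mid\mu(B_n)\geq2^{-k}\}\In Y\In X. \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\mu(R\cap B(X))=\sum_{n\in X}\mu(R\cap B_n)$. The numbers $\mu(R\cap B_n)$ and bounds for the tails of their series are computable. So an enumeration of $X$ gives all lower bounds of this sum, and an enumeration of $\IN\setminus X$ gives all upper bounds. For the inverse apply Lemma~\ref{lops}(2) to
\[ n\in X\iff\mu(B(X)\cap B_n)>0,\qquad n\notin X\iff\mu(B(X)\cap B_n)<\mu(B_n). \]

(2) By (1) we can decide $X$. Search for $N$ with $\mu(B(X))-\sum_{n\in X,\,n<N}\mu(B_n)<2^{-k}$ and let $Y:=\{n\in X\mid n<N\}$.
\end{proof}

\begin{lem}\label{lexist}\
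\begin{enumerate}
\item If $\mu$ is of type II, IV or V, there is a coding sequence for which $B(\IN)$ has finite measure and is $\xi$-computable.
\item If $\mu(\Omega)=\infty$, there is a majorising partition with $\mu(F_i)>1$ for all $i$. It is a coding sequence.
\item If $\mu$ is of type V and $(r_n)_n$ is a computable sequence of positive rationals, there is a coding sequence with $r_n<\mu(B_n)<2r_n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are sets of arbitrarily small positive measure, and by density there are such sets in $\RR$. Strict inequalities between measures of ring elements are semi-decidable. So we can compute $R_0,R_1,\ldots\in\RR$ with
\[ 0<\mu(R_0)<1/2,\qquad 0<\mu(R_{n+1})<\mu(R_n)/4. \]
Then $\sum_{n\geq N}\mu(R_n)\leq2^{-N}$. Let $B_n:=R_n\setminus\bigcup_{m>n}R_m$. These sets are pairwise disjoint, and $\mu(B_n)\geq\frac23\mu(R_n)>0$. The ring element $R_n\setminus(R_{n+1}\cup\dots\cup R_{n+k})$ is within $2^{-k}$ of $B_n$, so the sequence is $\xi$-computable. Finally $\sum_{n\geq N}\mu(B_n)\leq2^{-N}$. This gives the tail condition and, with Lemma~\ref{lops}(1), computability of $B(\IN)$.

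(2) Start from any majorising partition and merge consecutive members into blocks, closing a block when its measure has been verified to exceed $1$. The result is again majorising, which implies the tail condition.

(3) Fix a majorising partition and let $C_k:=\bigcup_{i<k}F_i$. Suppose that $B_0,\dots,B_{n-1}\in\RR$ have been found, and compute $k\geq n$ such that $C_k$ contains them. The set $S_{r_n}\setminus C_k$ has infinite measure, hence a subset of finite measure greater than $r_n$. Cut this subset into finitely many pieces of measure less than $r_n$, and collect pieces until their total measure first exceeds $r_n$. This gives a set disjoint from $C_k$ with measure in $(r_n,2r_n)$. By density there is $R\in\RR$ with $r_n<\mu(R\setminus C_k)<2r_n$. Search for one and let $B_n:=R\setminus C_k$. The tail condition holds since $B_n\cap C_n=\emptyset$.
\end{proof}

\begin{thm}\label{tbasic}\
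\begin{enumerate}
\item If $[\AA]$ is infinite, then $\id_{+-}\es\id_{-+}\es\id_{+0}\es\id_{-0}\es\EC$.
\item If $[\AA]$ is finite with $n$ atoms, then
\[ \id_{+-}\es\id_{-+}\es\CE_n\qquad\text{and}\qquad\id_{+0}\es\id_{-0}\es\EC_n. \]
\item $\CE_n\ew\EC_n$ and $\EC\not\lw\EC_n$. For $n\geq1$, $\EC_n\not\ls\CE_n$.
\end{enumerate}
\end{thm}

\begin{proof}
By complementation, $\id_{+-}\es\id_{-+}$ and $\id_{+0}\es\id_{-0}$ for every measure.

(1) The measure is not of type I, so Lemma~\ref{lexist}(1) or (2) provides a coding sequence. From a $\gamma_+$-name of $X$ compute a $\zeta_+$-name of $B(X)$, apply $\id_{+-}$, and decode a $\gamma_-$-name of $X$ by Lemma~\ref{lcode}(1). Hence $\EC\es\CE\ls\id_{+-}\ls\id_{+0}\ls\EC$.

(2) Since $\RR$ is dense in a finite metric space, the atoms $B_0,\dots,B_{n-1}$ are ring elements. The proof of Lemma~\ref{lcode}(1) applies to this finite sequence, and now $X\mapsto B(X)$ is a bijection onto $[\AA]$.

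(3) The input and the output of $\CE_n$ together decide the set, which gives the equivalence. All values of $\EC_n$ are computable, whereas $\EC$ has a non-computable value at a computable name. So $\EC\not\lw\EC_n$.

Suppose that $G,H$ witness $\EC_n\ls\CE_n$. Let $\gamma_+(p)=\emptyset$ and $L:=\gamma_+(G(p))$. A finite prefix of $p$ makes $G$ enumerate the whole finite set $L$. Extend this prefix to a name $\tilde p$ of $\{0\}$. Then $\tilde L:=\gamma_+(G(\tilde p))\supseteq L$. On any $\gamma_-$-name of $\tilde L$, the function $H$ must declare after a finite prefix that $0$ belongs to the output set. Since $L\In\tilde L$, that prefix extends to a $\gamma_-$-name of $L$. On this name $H$ must produce the characteristic function of $\emptyset$, a contradiction.
\end{proof}

So the conclusion of \cite[Theorem~4.8(2)]{WT14} holds exactly for the infinite algebras. The reduction $\id_{+0}\lw\id_{+-}$ of \cite[Theorem~4.8(1)]{WT14} can be made strong except for the non-zero measures of type I.

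\section{Translations on the sets of finite measure}\label{sec5}

We turn to $\id_{0c}$, $\id_{+c}$ and $\id_{-c}$, beginning with bounds which hold for all types.

\begin{lem}\label{lupper}\
\begin{enumerate}
\item $\id_{0c}\ls\id_{+c}\ls\EC$.
\item $\id_{-c}\ls\id_{0c}'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first reduction holds since $\zeta\leq\zeta_+$. From a $\zeta_+$-name of $A$ we can enumerate the true statements of the forms $r<\mu(R\cap A)$ and $r<\mu(A)$. If $\mu(A)<\infty$, the characteristic function of this set of statements yields a $\xi$-name of $A$.

(2) We have $\id_{-0}\ls\Lim$. So from a $\zeta_-$-name of $A$ we can compute a sequence $(q_t)_t$ with a limit $q$ such that $H(q)$ is a $\zeta$-name of $A$, for a fixed computable $H$. Run a machine for $H$ on $q_t$ for $t$ steps and pad the output with zeros. The results converge to $H(q)$, hence form an input of $\id_{0c}'$ for the set $A$.
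\end{proof}

If there are arbitrarily small sets, a translation into $\xi$ can carry additional information along.

\begin{lem}\label{labsorb}
Let $\mu$ be of type II, IV or V. Then
\begin{enumerate}
\item $\EC\ls\id_{+c}$ and $\EC\ls\id_{-c}$,
\item $\Id\times\id_{0c}\ls\id_{0c}$,
\item $\EC\times\id_{-c}\ls\id_{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the coding sequence of Lemma~\ref{lexist}(1) and let $D:=B(\IN)$. For $A\in[\AA^f]$ and $X\In\IN$ define
\[ A_X:=(A\setminus D)\cup B(X)\in[\AA^f]. \]
By Lemmas~\ref{lops} and~\ref{lcode}, $(A,X)\mapsto A_X$ is $(\zeta_a,\gamma_a,\zeta_a)$-computable for $a\in\{+,-,0\}$. A $\xi$-name of $A_X$ yields $\xi$-names of $A_X\cap D=B(X)$ and $A_X\setminus D=A\setminus D$, and thereby the characteristic function of $X$. If a $\zeta$-name of $A$ can be recovered from this characteristic function, then we also obtain $\mu(A)=\mu(A\setminus D)+\mu(A\cap D)$, hence a $\xi$-name of $A$.

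(1) Given an enumeration of $K$, use $A:=\emptyset$ together with $X:=K$ for $a=+$ and $X:=\IN\setminus K$ for $a=-$.

(2) Given $p\in\IN^\IN$ and a $\zeta$-name $q$ of $A$, let $X$ encode the graphs of $p$ and $q$.

(3) Let an enumeration of $K$ and a $\zeta_-$-name of $A$ be given. Since $\id_{-0}\ls\EC$, we can enumerate a set $L$ whose characteristic function yields a $\zeta$-name of $A$. Let $X$ be the complement of $\{2n\mid n\in K\}\cup\{2n+1\mid n\in L\}$.
\end{proof}

If the measure is infinite, the number $\mu(A)$ bounds a search which would otherwise be unbounded. The next lemma exploits this.

\begin{lem}\label{llower}\
\begin{enumerate}
\item If $\mu(\Omega)=\infty$, then $\LN\ls\id_{0c}$ and $\LNj\ls\id_{-c}$.
\item If $\mu$ is of type V, then $\EC\ls\id_{0c}$ and $\EC'\ls\id_{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\IN$ with the set of pairs $(w,t)$, where $w$ is a non-empty word over $\IN$ and $t\in\IN$. Let $\ell(w)$ be the last entry of $w$, and let $\sqsubseteq$ be the prefix relation. For a sequence $(p_u)_u$ converging to $p\in\IN^\IN$ and a decidable set $Q$ of non-empty words define
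\[ X:=\{(w,t)\mid w\in Q,\ \ (\forall u\geq t)\ w\sqsubseteq p_u,\ \ (t=0\text{ or }w\not\sqsubseteq p_{t-1})\}. \]
This set contains exactly one pair $(w,t)$ for every prefix $w$ of $p$ which belongs to $Q$, and no other pairs. From $(p_u)_u$ we can compute a $\gamma_-$-name of $X$. If $p$ itself is given, we take $p_u:=p$ and can compute a $\gamma_0$-name of $X=\{(w,0)\mid w\in Q,\ w\sqsubseteq p\}$. For any coding sequence we thus get a $\zeta_-$-name of $B(X)$ in the first case and a $\zeta$-name in the second. It remains to arrange that $B(X)$ has finite measure and that its $\xi$-names yield the value of $\LN$, respectively $\EC$, at $p$.

(1) Let $Q$ consist of the words of length one and the words whose last two entries differ. Use the coding sequence of Lemma~\ref{lexist}(2). Since $p$ is eventually constant, $X$ is finite. Lemma~\ref{lcode}(2) with $k=0$ gives a complete list of $X$. The limit of $p$ is $\ell(w)$ for the longest word $w$ in this list.

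(2) Let $Q$ consist of the words whose last entry does not occur earlier in the word. Use Lemma~\ref{lexist}(3) with $r_{(w,t)}:=2^{-\ell(w)}$. The set $X$ contains one pair with $\ell(w)=m$ if $m\in\mathrm{range}(p)$, and none otherwise. Hence $\mu(B(X))\leq4$. Lemma~\ref{lcode}(2) with $k=m$ gives a finite list which contains such a pair iff $m\in\mathrm{range}(p)$. This decides $\gamma_+(p)$.
\end{proof}

\begin{thm}\label{tfinite}\
\begin{enumerate}
\item For type I with $n$ atoms, $\id_{0c}\es\Id_n$ and $\id_{+c}\es\id_{-c}\es\EC_n$.
\item For type II, $\id_{0c}\es\Id\times\Const_{\mu(\Omega)}$ and $\id_{+c}\es\id_{-c}\es\EC$.
\item For type III, $\id_{0c}\es\id_{+c}\es\LN$ and $\id_{-c}\es\LNj$.
\item For type V, $\id_{0c}\es\id_{+c}\es\EC$ and $\id_{-c}\es\EC'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $\Omega$ is a ring element, so $\xi\equiv\zeta$. Use the bijection from the proof of Theorem~\ref{tbasic}(2).

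(2) A $\zeta$-name of $A$ gives the lower bounds of $\mu(A)$ and of $\mu(\Omega\setminus A)$. Together with their sum $\mu(\Omega)$ they give $\mu(A)$. Hence $\id_{0c}\ls\Id\times\Const_{\mu(\Omega)}$. Applying $\id_{0c}$ to the $\zeta$-computable set $\Omega$ shows $\Const_{\mu(\Omega)}\ls\id_{0c}$, and Lemma~\ref{labsorb}(2) gives the first equivalence. By Lemmas~\ref{labsorb}(1), \ref{lupper} and~\ref{lknown}, $\id_{+c}\es\EC$ and
\[ \EC\ls\id_{-c}\ls\id_{0c}'\ls\EC\times\EC\ls\EC. \]

(3) Fix a rational $\eps>0$ with $\mu(S_\eps)=0$. Every non-null set has measure at least $\eps$. Therefore $[\AA^f]$ is discrete, and by density all its members are ring elements. Moreover, for $R\in\RR$,
\[ R\In A\iff\mu(R\cap A)>\mu(R)-\eps, \]
and this is semi-decidable from a $\zeta_+$-name of $A\in[\AA^f]$. Start with the guess $P:=\emptyset$. Keep writing a code of $P$ while searching for a ring element $R\In A$ with $\mu(R\setminus P)>0$. When one is found, replace $P$ by $P\cup R$ and continue. Every change increases $\mu(P)$ by at least $\eps$, and $P\In A$ throughout. So there is a last guess. It equals $A$, since otherwise $R=A$ would satisfy the search condition. This proves $\id_{+c}\ls\LN$. By Lemmas~\ref{llower}(1) and~\ref{lupper},
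\[ \LN\ls\id_{0c}\ls\id_{+c}\ls\LN,\qquad\LNj\ls\id_{-c}\ls\id_{0c}'\ls\LNj. \]

(4) By Lemmas~\ref{llower}(2) and~\ref{lupper} the same two chains hold with $\EC$ in place of $\LN$.
\end{proof}

\section{Translations by means of dominated series}\label{sec6}

A measure of type IV consists of infinitely many large atoms and a remainder of finite measure. We can approximate the remainder from inside, but need not be able to separate it from the atoms. The following problem captures the effect of this.

\begin{defi}\label{dsum}\
\begin{enumerate}
\item A \emph{majorant} is a uniformly left-computable sequence $s=(s_i)_i$ of non-negative reals with $\sum_is_i<\infty$. A \emph{modulus} for $s$ is a function $h:\IN\to\IN$ with $\sum_{i\geq h(m)}s_i<2^{-m}$ for all $m$.
\item $\Sum_s$ is the function $(x_i)_i\mapsto\sum_ix_i$, restricted to the real sequences with $0\leq x_i\leq s_i$ for all $i$.
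\item Let $\mu$ be of type IV. Choose a rational $\eps>0$ with $\mu(S_\eps)<\infty$ and a majorising partition with $\mu(F_i)>1$ for all $i$. Then the sequence $s_i:=\mu(F_i\cap S_\eps)$ is called a \emph{profile} of $\mu$.
\end{enumerate}
\end{defi}

For fixed $\eps$, call a ring element \emph{light} if it is a finite union of ring elements of measure less than $\eps$. We can enumerate names of all light sets.

\begin{lem}\label{lprofile}\
\begin{enumerate}
\item Every profile satisfies $s_i=\sup\{\mu(F_i\cap L)\mid L\text{ light}\}$ and is a majorant.
\item Every non-zero majorant is a profile of a computable measure of type IV.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lsaks}(1), light sets are contained in $S_\eps$. By Lemma~\ref{lsaks}(2), $F_i\cap S_\eps$ is a finite union of sets of measure less than $\eps$. Approximating these by ring elements gives light sets arbitrarily close to $F_i\cap S_\eps$. This proves the formula, and hence uniform left-computability. Also $\sum_is_i=\mu(S_\eps)<\infty$.

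(2) Choose an integer $b>1+\sup_is_i$, and let $\Omega:=[0,\infty)$ and $F_i:=[bi,b(i+1))$. Let $\RR$ be generated by the $F_i$ and by the intervals $[bi,bi+r)$ with $r\in\IQ$ and $0<r<s_i$. Fix a computable enumeration of these generators, and let $\alpha$ denote ring elements by terms built from their indices. A term can be evaluated to a finite union of bounded rational intervals. So the restriction $\mu$ of Lebesgue measure to the generated $\sigma$-algebra is computable, and $(F_i)_i$ is a majorising partition.

The set $[bi+s_i,b(i+1))$ is measurable, and every generator contains it or is disjoint from it. Hence it is an atom, of measure greater than $1$. The set $[bi,bi+s_i)$ is a countable union of arbitrarily short measurable intervals. Therefore $S_\eps=\bigcup_i[bi,bi+s_i)$ for all $\eps\leq1$, which proves the claim.
\end{proof}

\begin{thm}\label{tmixed}
Let $\mu$ be of type IV and let $s$ be any profile of $\mu$. Then
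\[ \id_{0c}\es\Id\times\LN\times\Sum_s,\qquad\id_{+c}\es\EC,\qquad\id_{-c}\es\EC\times\LNj. \]
\end{thm}

\begin{proof}
$\id_{0c}\lw\LN\times\Sum_s$: From a $\zeta$-name of $A\in[\AA^f]$ compute $a_i:=\mu(A\cap F_i)$. For each $i$ run the tests $a_i<\eps$ and $a_i>\eps/2$ in parallel. Call $i$ low if the former succeeds first, and high otherwise. Put $x_i:=a_i$ for low $i$ and $x_i:=0$ for high $i$. By Lemma~\ref{lsaks}(1), $x_i\leq s_i$. Since $\mu(A)<\infty$, only finitely many $i$ are high, and $\LN$ provides a bound for them. Now compute $\mu(A)=\sum_ix_i+\sum_{i\text{ high}}a_i$.

\smallskip
$\LN\times\Sum_s\lw\id_{0c}$: Let an eventually constant $p\in\IN^\IN$ and reals $0\leq x_i\leq s_i$ be given. By Lemma~\ref{lprofile}(1) we can find light sets $L_i$ with $\mu(F_i\cap L_i)>x_i-2^{-i}$. Define
\[ R_i:=\begin{cases}F_i&\text{if }p(i)\neq p(i+1),\\ F_i\cap L_i&\text{otherwise,}\end{cases}\qquad A:=\bigcup_iR_i. \]
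For almost all $i$ we have $\mu(R_i)\leq s_i$, so $A$ has finite measure. Since the partition is majorising, $\mu(R\cap A)$ is a finite sum of computable length for $R\in\RR$. So we can compute a $\zeta$-name of $A$, and $\id_{0c}$ returns $\mu(A)=\sum_i\mu(R_i)$.

Find $N_0$ with $\sum_{i\geq N_0}\mu(R_i)<1$. As $\mu(F_i)>1$, the sequence $p$ is constant from $N_0$ on. Given $k$, find $N\geq\max(N_0,k+1)$ with $\sum_{i\geq N}\mu(R_i)<2^{-k}$. Then
\[ \sum_{i\geq N}x_i\leq2^{-k}+2^{1-N}\leq2^{1-k}. \]
Thus we can compute both the limit of $p$ and $\sum_ix_i$.

\smallskip
By Lemmas~\ref{lknown}(2) and~\ref{labsorb}(2), these two reductions imply
\[ \id_{0c}\ls\Id\times\LN\times\Sum_s\ls\Id\times\id_{0c}\ls\id_{0c}. \]
The statement on $\id_{+c}$ follows from Lemmas~\ref{lupper}(1) and~\ref{labsorb}(1).

For $\id_{-c}$ let $z:=\sum_is_i$, a left-computable number. From a name of $z$ and the lower bounds of the $s_i$ we can compute a modulus for $s$. It bounds the tails of every instance of $\Sum_s$, so
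\begin{equation}\label{eoracle}
\Sum_s\ls\Id\times\Const_z.
\end{equation}
Lemmas~\ref{llower}(1), \ref{labsorb}(3), \ref{lupper}(2) and~\ref{lknown} now give
\[ \EC\times\LNj\ls\EC\times\id_{-c}\ls\id_{-c}\ls\id_{0c}'\ls\EC\times\LNj\times\EC\times\Const_z\ls\EC\times\LNj.\qedhere \]
\end{proof}

For type II the obstacle to translating $\zeta$ into $\xi$ is a single real number. In view of (\ref{eoracle}) one might expect that for type IV it is $\LN$ together with a single real number. This is true for computable profiles but false in general.

\begin{thm}\label{tfamily}
In (1) and (2) let $\mu$ be of type IV with profile $s$, and let $z:=\sum_is_i$.
\begin{enumerate}
\item If $s$ is a computable sequence, then $\id_{0c}\ew\LN\times\Const_z$.
\item $\id_{0c}\ew\LN$ iff $s$ has a computable modulus.
\item There is a computable measure of type IV for which every $\zeta$-computable set of finite measure is $\xi$-computable, but $\id_{0c}\not\ew\LN\times\Const_y$ for all $y\in\IR$.
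\end{enumerate}
\end{thm}

\begin{proof}
(1) The sequence $s$ is a computable instance of $\Sum_s$, so $\Const_z\lw\Sum_s$. The converse is (\ref{eoracle}).

\smallskip
(2) If $s$ has a computable modulus, then $\Sum_s$ is computable, and Theorem~\ref{tmixed} applies. Conversely, suppose $\id_{0c}\lw\LN$, so that $\Sum_s\lw\LN$. On the compact set
\[ P:=\{q\in\IN^\IN\mid(\forall i)\ q(i)2^{-i}\leq s_i\} \]
let $f(q):=\sum_iq(i)2^{-i}$. Then $f\lw\LN$. So there are computable $G,H$ such that for $q\in P$ the sequence $G(q)$ has a final value $v$, and $H(q,v)$ is a name of $f(q)$. The countably many sets
\[ P_{n,v}:=\{q\in P\mid(\forall j\geq n)\ G(q)(j)=v\} \]
are closed and cover $P$. By the Baire category theorem there are $n$, $v$ and a word $w$ such that $w$ has extensions in $P$ and all of them lie in $P_{n,v}$. One of them is the computable sequence $q_0:=w000\ldots$.

Given $k$, run $H(q_0,v)$ until it confines $f(q_0)$ to an interval of length at most $2^{-k}$. Choose $N\geq\max(|w|,k+1)$ beyond all positions of $q_0$ which have been read. Let $q_1$ agree with $q_0$ below $N$, and let $q_1(i):=\lfloor2^is_i\rfloor$ for $i\geq N$. Then $q_1\in P_{n,v}$, so $f(q_1)$ lies in the same interval. Therefore
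\[ \sum_{i\geq N}s_i\leq f(q_1)-f(q_0)+2^{1-N}\leq2^{1-k}. \]
Since $N$ has been computed from $k$, there is a computable modulus.

\smallskip
(3) We construct a majorant $s$ without computable modulus such that $\Sum_s$ has computable values at all computable instances.

Let $(\varphi_e)_e$ be a standard numbering of the partial computable functions. Say that $j$ is \emph{ready at $(m,t)$} if $\varphi_j$ halts on each of $0,\dots,m$ within $t$ steps. For each $e$ search for the least $t$ for which there are $m$ and $i$ such that
\begin{itemize}
\item[(a)] $e\leq m\leq t$, $i\leq t$, and $i$ has the form $\langle e,l\rangle$;
\item[(b)] $\varphi_e(m)$ halts within $t$ steps, and $\varphi_e(m)\leq i$;
\item[(c)] for every $j\leq e$ which is ready at $(m,t)$, $\varphi_j(i)$ halts within $t$ steps, and $\varphi_j(i)<t$.
\end{itemize}
If the search succeeds, call $e$ \emph{active}, let $t_e$ be this $t$, and let $(m_e,i_e)$ be the least suitable pair. Define $s_{i_e}:=2^{-m_e}$ for active $e$, and $s_i:=0$ for all other $i$. Let $s_i[t]:=s_i$ if $i=i_e$ for an active $e$ with $t_e\leq t$, and $s_i[t]:=0$ otherwise. These rationals are computable from $i$ and $t$ and increase to $s_i$. Since $m_e\geq e$, the sequence $s$ is a majorant.

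Suppose that $\varphi_e$ is total. Choose $m\geq e$ so large that every non-total $\varphi_j$ with $j\leq e$ is undefined somewhere in $\{0,\dots,m\}$, and choose $i=\langle e,l\rangle\geq\varphi_e(m)$. Then (a)--(c) hold for all large $t$, so $e$ is active. By (b), $\sum_{i\geq\varphi_e(m_e)}s_i\geq2^{-m_e}$. Hence $\varphi_e$ is not a modulus for $s$.

Now let $(x_i)_i$ be a computable instance of $\Sum_s$. By searching we get a total computable function $\varphi_j$ with
\[ x_i<s_i[\varphi_j(i)]+2^{-i}\quad\text{for all }i. \]
Let $\tau(m)$ be the least $t$ such that $j$ is ready at $(m,t)$. The function $\tau$ is computable and non-decreasing. Given $k$, let $N\geq\tau(k)$ be greater than the finitely many $i_e$ with $e<j$ active. Consider $i\geq N$ with $s_i[\varphi_j(i)]>0$. Then $i=i_e$ for an active $e\geq j$, and $t_e\leq\varphi_j(i_e)$. By (c), $j$ is not ready at $(m_e,t_e)$. Thus
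\[ \tau(k)\leq i_e\leq t_e<\tau(m_e), \]
and so $m_e>k$. It follows that
\[ \sum_{i\geq N}x_i\leq2^{1-N}+\sum_e2^{-\max(e,k+1)}=2^{1-N}+(k+3)2^{-k-1}. \]
Therefore $\sum_ix_i$ is computable.

By Lemma~\ref{lprofile}(2), $s$ is a profile of a measure of type IV. The problem $\LN\times\Sum_s$ has computable values at computable instances, and by Theorem~\ref{tmixed} so has $\id_{0c}$. This is the first assertion. If $\id_{0c}\ew\LN\times\Const_y$, it follows that $y$ is computable. Then $\id_{0c}\ew\LN$, contrary to (2).
\end{proof}

\begin{exa}
Let $h$ be an injective computable enumeration of a set $K$, and let $s_i:=2^{-h(i)}$ be Specker's series \cite{Spe49}. Its sum $z$ has the Turing degree of $K$. By Lemma~\ref{lprofile}(2) and Theorem~\ref{tfamily}(1), there is a measure with $\id_{0c}\ew\LN\times\Const_z$. Since $\Const_y\lw\LN\times\Const_z$ implies that $y$ is computable from $z$, different r.e.\ Turing degrees give different degrees of $\id_{0c}$.
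\end{exa}

\section{Countable union}\label{sec7}

In \cite[Section~7]{WT14} the representation $\zeta_+$ is recommended because, among the representations listed there, it alone makes both intersection and countable union computable. We show that no other candidate exists between $\xi$ and $\zeta_+$. The decreasing sequences in the next proof are of the kind which Collins uses to define lower-measurable sets \cite{Col20}.

\begin{lem}\label{lunion}
From a $\zeta_+$-name of $A$ one can compute $\xi$-names of sets $A_0,A_1,\ldots$ with union $A$, and conversely.
\end{lem}

\begin{proof}
The converse follows from $\mu(R\cap A)=\sup_N\mu(R\cap\bigcup_{n<N}A_n)$ and Lemma~\ref{lops}(1).

From a $\zeta_+$-name of $A$ we can enumerate the pairs $(R,r)\in\RR\times\IQ$ with $\mu(R\setminus A)<r$. For each of them search successively for ring elements $R=R_0\supseteq R_1\supseteq\ldots$ with
\[ \mu(R_{k+1}\setminus A)<2^{-k-1}r\quad\text{and}\quad\mu(R_k\setminus R_{k+1})<2^{-k}r. \]
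Both inequalities hold for $R_k\cap A$ in place of $R_{k+1}$, so by density the search succeeds. The set $D_{R,r}:=\bigcap_kR_k$ is contained in $A$ and is within $2^{1-k}r$ of $R_k$. Hence we can compute a $\xi$-name of it.

Let $E\In A$ have finite measure, let $r>0$ be rational, and choose $R$ with $d(R,E)<r$. Then $(R,r)$ is enumerated, and $\mu(E\setminus D_{R,r})\leq3r$. So the union of all $D_{R,r}$ contains every such $E$, and by $\sigma$-finiteness it equals $A$.
\end{proof}

\begin{thm}\label{tunion}
Let $\delta$ be a representation of a subset of $[\AA]$ with $\xi\leq\delta\leq\zeta_+$. Let $U_\delta$ be countable union with $\delta$-names as input and output, restricted to sequences whose union has a $\delta$-name.
\begin{enumerate}
\item $U_\delta$ is strongly equivalent to the translation from $\zeta_+$ to $\delta$. In particular, $U_\zeta\es\id_{+0}$ and $U_\xi\es\id_{+c}$.
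\item If $\delta$ represents all of $[\AA]$, then $U_\delta$ is computable iff $\delta\equiv\zeta_+$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lunion} and $\xi\leq\delta$, a $\zeta_+$-name of $A$ can be turned into $\delta$-names of a sequence with union $A$. This reduces the translation to $U_\delta$. Conversely, by $\delta\leq\zeta_+$ and the lemma, $\delta$-names of a sequence yield $\xi$-names of a double sequence with the same union, hence a $\zeta_+$-name of the union. This proves (1), and (2) follows.
\end{proof}

\section{Summary and final remarks}\label{sec8}

The results of Sections~\ref{sec4}--\ref{sec6} combine as follows.

\begin{thm}\label{main}
For every computable measure on a computable $\sigma$-algebra, the strong Weihrauch degrees of the translations are given by the following table. Here $n$ is the number of atoms and $s$ is any profile.
\begin{center}
\renewcommand{\arraystretch}{1.3}
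\begin{tabular}{c|c|c|c|c|c}
{\rm type}&$\id_{+-},\ \id_{-+}$&$\id_{+0},\ \id_{-0}$&$\id_{0c}$&$\id_{+c}$&$\id_{-c}$\\ \hline
{\rm I}&$\CE_n$&$\EC_n$&$\Id_n$&$\EC_n$&$\EC_n$\\
{\rm II}&$\EC$&$\EC$&$\Id\times\Const_{\mu(\Omega)}$&$\EC$&$\EC$\\
{\rm III}&$\EC$&$\EC$&$\LN$&$\LN$&$\LNj$\\
{\rm IV}&$\EC$&$\EC$&$\Id\times\LN\times\Sum_s$&$\EC$&$\EC\times\LNj$\\
{\rm V}&$\EC$&$\EC$&$\EC$&$\EC$&$\EC'$
\end{tabular}
\end{center}
If $[\AA]$ is infinite, then $\id_{-c}\es\id_{0c}'$. The ordinary Weihrauch degrees of the translations determine the type of the measure.
\end{thm}

\begin{proof}
The table restates Theorems~\ref{tbasic}, \ref{tfinite} and~\ref{tmixed}. For each of the types II--V, the closed chain of reductions which determined $\id_{-c}$ passed through $\id_{0c}'$.

Type I is distinguished by Theorem~\ref{tbasic}(3). Among the other types, $\id_{0c}$ has a continuous realization only for type II. Finally, $\EC\not\lw\LN\times\Const_z$ for every $z$: the values of the right-hand side are computable from $z$, whereas $\EC$ produces the Turing jump of $z$ from a name computable in $z$. Hence $\id_{+c}$ separates type III from IV and V, and by (\ref{eoracle}), $\id_{0c}$ separates IV from V.
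\end{proof}

In particular, six of the seven degrees depend only on the classical measure algebra. The ring and its notation matter only for $\id_{0c}$ in type IV.

The definitions, the upper bound in Theorem~\ref{tbasic}(1) and the idea of storing bits in disjoint sets come from \cite{WT14}. The column for $\id_{0c}$ refines \cite[Theorem~5.3(4)]{WT14}, by which this translation is computable iff $\mu(\Omega)$ is a computable real number. An upper bound $\EC$ for all spaces, together with one space attaining it, was obtained earlier for the Radon--Nikodym operator \cite{HRW12}.

The closest analogue of Theorem~\ref{tbasic}(1) known to us concerns closed sets. Pauly and Fouch\'e \cite[Section~2.3]{PF14} use a separated sequence of points to reduce $\Lim$ to the translation from negative to positive information. For an arbitrary infinite computable metric space they state this reduction relative to an oracle. For measure algebras, Lemma~\ref{lexist} makes an oracle unnecessary.

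For counting measure on $\IN$, the ordinary Weihrauch degrees of $\id_{0c}$ and $\id_{+c}$ are known in another form. They amount to counting a finite decidable set \cite{PS18} and to finding the maximum of a finite enumerated set \cite{PFD18}. Bounding problems for finite sets given by other kinds of information are studied in \cite{GPV21}. Pauly and Steinberg \cite{PS18} also find $\LN$ for the passage from smooth functions to bump functions and $\Lim$ for the passage to Schwartz functions. This resembles the difference between our types III and V. Atoms also govern the degrees of categoricity of $L^p$ spaces \cite{BM18}. There the sizes of the atoms play no role, whereas here the purely atomic measures with weights $3^{-i}$, $1$ and $1/(i+1)$ lie in three different rows.

We have not classified the translations involving the two further representations $\delta_{\mathbb T_1}$ and $\delta_{\mathbb T_2}$ of \cite{WD06}, whose names contain upper bounds for measures which may be infinite.

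\section{Appendix: Proof of Lemma~\ref{lsaks}}

(1) A measurable set either contains a given atom or is disjoint from it. If $\mu(A)<\eps$, the first alternative is impossible for atoms of measure at least $\eps$.

(2) We first show that every non-null $B\In A$ has a non-null subset of measure less than $\eps$. If $\mu(B)\geq\eps$, then $B$ is not an atom, because $B\In S_\eps$. So it has a non-null subset of measure at most $\mu(B)/2$. Finitely many repetitions of this step give the required subset.

Now take a maximal family of pairwise disjoint non-null subsets of $A$ of measure less than $\eps$. It is countable since $\mu(A)<\infty$, and by maximality its union is $A$. After removing a suitable finite subfamily, the remaining members have total measure less than $\eps$. Merge them into one set. \qed

\end{document}
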